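\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sub}[1]{\nu\langle #1\rangle}
\DeclareMathOperator{\SSYT}{SSYT}

\title{A local hook length formula\\ for skew shapes and other posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Okounkov--Olshanski formula writes the number of standard tableaux of a skew shape as a hook length product times a positive sum. We prove that this sum does not see the fine structure of a sloped boundary: moving cells along such a boundary changes the number of tableaux by a ratio of hook products, up to a polynomially small error. The boundary may be rough, and the result holds for linear extensions of any poset that agrees with a Young diagram on a macroscopic piece. We deduce that the relative order of the entries of a random linear extension near a boundary point has a universal limit, which depends only on the boundary path. This extends the limit order found by Gorin and Rahman for staircases to skew, shifted and truncated shapes. Lastly, we compute how a periodic boundary pattern affects the number of tableaux with $n$ cells at the scale $e^{\sqrt n}$.
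\end{abstract}

\section{Introduction}

Much of what is known about large standard Young tableaux rests on the hook length formula of Frame, Robinson and Thrall \cite{FRT},
\[
f^\lambda=\frac{|\lambda|!}{H(\lambda)},\qquad H(\lambda)=\prod_{u\in[\lambda]}h(u).
\]
Besides the size of $f^\lambda$, it gives the exact effect of moving a single cell, and hence the law of the position of the largest entry in a random tableau. For the number $e(P)$ of linear extensions of a general poset nothing of the kind can be expected, since computing $e(P)$ is \#P-complete \cite{BW}.

Skew shapes lie between these extremes. The hook product survives, but it is multiplied by a sum.

\begin{theorem}[Okounkov--Olshanski \cite{OO}]
Let $\lambda$ have $d$ parts, and let $c(u)=j-i$ be the content of the cell $u=(i,j)$. Then
\begin{equation}\label{eq:oof}\tag{OOF}
f^{\lm}=\frac{|\lm|!}{H(\lambda)}\,\Omega_{\lm},\qquad
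\Omega_{\lm}=\sum_{T\in\SSYT(\mu,d)}\ \prod_{u\in[\mu]}\bigl(\lambda_{d+1-T(u)}-c(u)\bigr).
\end{equation}
\end{theorem}

A main use of positive formulas like this one is in asymptotics. Morales and Zhu \cite{MZ} studied the terms of $\Omega_{\lm}$ and obtained bounds for thick zigzags, following the bounds of Morales, Pak and Panova \cite{MPP} from Naruse's formula. Estimates with vanishing relative error are known when $\mu$ is small \cite{Sta,DF}. When $|\mu|$ is comparable to $n=|\lm|$, the general estimates in \cite{MPP,MPT,Tey} are on the exponential scale. They do not determine the effect of moving one cell, or of changing the boundary pattern along a whole side.

Here we show that these finer effects are accounted for by $H(\lambda)$ alone. The reason turns out to be local, and it applies far beyond skew shapes.

\subsection{A local hook length formula}

We identify the cell $(i,j)$ with the square $[i-1,i]\times[j-1,j]$, in English notation, and give the point $(x,y)$ the content $y-x$. The \emph{rim} of a partition $\nu$ is the lattice path that separates $[\nu]$ from the rest of the quadrant, continued along the two axes. It has one point of each real content. Let $\xi_\nu(x)$ be $1$ if the rim is vertical at content $x$, and $0$ otherwise.

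\begin{definition}\label{def:chart}
A \emph{chart} in a finite poset $P$ is an upper ideal of $P$ that is identified, as a poset, with a Young diagram $[\nu]$, in such a way that the cells outside the first row and first column cover only cells of $[\nu]$. Its \emph{depth} $\ell$ is the side of the Durfee square of $\nu$. For $0<\alpha\le 1/2$ and an integer $R\ge1$, the chart is \emph{$(\alpha,R)$-regular} if
\begin{itemize}
\item[(i)] for all real $r\in[R,\ell]$, the averages of $\xi_\nu$ over $[-r,0]$ and over $[0,r]$ lie in $[\alpha,1-\alpha]$;
\item[(ii)] the lower ideal of $P$ generated by $[\nu]$ has at most $\ell^2/\alpha$ elements.
\end{itemize}
\end{definition}

Condition (i) says that, seen from the point $(\ell,\ell)$, the rim is neither almost horizontal nor almost vertical. It need not have a tangent there. Apart from the count in (ii), nothing is assumed about the rest of $P$.

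The basic example is the following. Let $o=(i_0,j_0)$ be a lattice point on the rim of $\lambda$ and let $\ell\le\min(i_0,j_0)$. The cells $(i,j)\in[\lambda]$ with $i>i_0-\ell$ and $j>j_0-\ell$ form a chart in $[\lm]$, provided that they avoid $[\mu]$. We call it the \emph{chart at $o$} of depth $\ell$. The same construction gives charts in shifted shapes, truncated shapes and shapes with holes.

An \emph{$R$-modification} of $\nu$ is a partition $\kappa$ that differs from $\nu$ only in cells with content in $[-R,R]$. If $R\le\ell-2$, then $\kappa$ has the same first row and column as $\nu$, and we write $P[\kappa]$ for the poset obtained from $P$ by replacing $[\nu]$ with $[\kappa]$.

\begin{theorem}\label{thm:main}
For every $\alpha$ there are $C>0$ and $\gamma\in(0,1)$ with the following property. Let $[\nu]$ be an $(\alpha,R)$-regular chart of depth $\ell\ge CR$ in a poset $P$. If $\kappa$ and $\tilde\kappa$ are $R$-modifications of $\nu$ of the same size, and $k$ cells of $[\kappa]$ are not in $[\tilde\kappa]$, then
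\[
\left|\,\log\frac{e(P[\tilde\kappa])}{e(P[\kappa])}-\log\frac{H(\kappa)}{H(\tilde\kappa)}\,\right|\le Ck\left(\frac R\ell\right)^{\gamma}.
\]
\end{theorem}

Since $k\le(R+1)^2$, the error tends to $0$ for all modifications with $R\le\ell^{\gamma/3}$. Taking $\kappa$ and $\tilde\kappa$ to be $\nu$ with one corner removed, we see that the odds for the largest entry to be in one corner rather than a nearby one are asymptotically given by hook lengths. For skew shapes, the theorem becomes a statement about the sum in \eqref{eq:oof}.

\begin{corollary}\label{cor:oo}
Let $[\lambda]$ lie in an $L\times L$ square. Suppose that $[\lm]$ has a chart at $o$ of depth $\ell\ge\max(\sqrt\alpha L,CR)$ that satisfies \textup{(i)}. If $\tilde\lambda$ is obtained from $\lambda$ by moving $k$ cells within $R$ diagonals of $o$, then
\[
\bigl|\log\Omega_{\tilde\lambda/\mu}-\log\Omega_{\lm}\bigr|\le 2Ck\,(R/\ell)^\gamma .
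\]
\end{corollary}

Condition (i) is mild. For every $\lambda$ in an $L\times L$ square it holds, with $R=\lceil1/\alpha\rceil$, at all but $16\alpha L$ corners (Proposition~\ref{prop:most}).

\subsection{Universality at the boundary}

Gorin and Rahman \cite{GR} found the local limit of a random tableau of staircase shape $\delta_n=(n-1,\dots,1)$ near its rim. It is described by a determinantal process with an explicit kernel, the hard edge limit of the antisymmetric GUE corners process, and it encodes the local limit of random sorting networks (see also \cite{ADHV}). Their proof starts from a contour integral formula for straight shapes. In the interior, local limits are known for families of straight shapes \cite{BBFM}, for noncolliding walks \cite{GP}, and for lozenge tilings of general domains \cite{Agg}. At the rim the situation differs in that the limit remembers the individual steps of the boundary. We show that, at the level of relative order, it remembers nothing else.

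For $r\le\ell$, let $\sub r$ be the Young diagram formed by the cells $(i,j)\in[\nu]$ with $i,j>\ell-r$.

\begin{theorem}\label{thm:universal}
For every $\alpha$ there are $C,\gamma>0$ with the following property. Let $[\nu]$ be an $(\alpha,R)$-regular chart of depth $\ell$ in a poset $P$, and let $r$ be an integer with $R\le r\le\ell$. Consider the two random orderings of $\sub R$ induced by a uniform linear extension of $P$ and by a uniform standard tableau of the straight shape $\sub r$. Their laws are at total variation distance at most $CR^3r^{-\gamma}$.
\end{theorem}

It follows that each infinite path satisfying (i) determines one random linear order on the cells above it, which is the local limit for all posets with regular charts converging to that path (Corollary~\ref{cor:limit}). For the zigzag path this is the order of the Gorin--Rahman tableau.

\subsection{Periodic boundaries and thick zigzags}

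Theorem~\ref{thm:main} gives explicit limits even when $e(P)$ is out of reach. For example, in a large thick zigzag $\delta_{n+2k}/\delta_n$, moving a corner by three diagonals multiplies the number of tableaux by $32/(9\pi^2)+o(1)$, away from the two ends (Example~\ref{ex:zigzag}).

The theorem can also be applied along a whole side. A nonempty proper subset $X=\{x_1<\dots<x_m\}$ of $\{1,\dots,q\}$ describes a path of $q$ steps, read by increasing content, with vertical steps in the positions $X$. Put
\[
V(X)=\prod_{i<j}\sin\frac{\pi(x_j-x_i)}{q}.
\]

\begin{theorem}\label{thm:periodic}
Let $\varepsilon>0$, and let $X,Y$ be nonempty proper subsets of $\{1,\dots,q\}$ with the same size and the same sum. Suppose that $[\lambda]$ lies in an $L\times L$ square and that an arc of its rim consists of copies of $X$. Obtain $\tilde\lambda$ by replacing $M$ consecutive copies by $Y$, all of them at distance at least $\varepsilon L$ from $[\mu]$, from the axes and from the ends of the arc. Then
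\[
\log\frac{f^{\tilde\lambda/\mu}}{f^{\lm}}=M\log\frac{V(Y)}{V(X)}+O(L^{1-\gamma}),
\]
where $\gamma>0$ and the implied constant depend only on $q$ and $\varepsilon$.
\end{theorem}

Here distances are in the maximum norm. When $M$ is of order $L$, the main term has order $\sqrt{|\lm|}$, and it depends neither on $\mu$ nor on the rest of $\lambda$.

\subsection*{Outline}

Section~\ref{sec:prelim} collects facts on hook lengths and order polytopes. Section~\ref{sec:basic} compares corner probabilities with hook ratios up to constant factors. In Section~\ref{sec:marks} we show that the error in this comparison is almost harmonic for a random walk of a marked cell, and we prove Theorem~\ref{thm:main} by coupling two such walks. Section~\ref{sec:universal} has the proof of Theorem~\ref{thm:universal}, and Section~\ref{sec:skew} has the applications to skew shapes. We end with remarks and open questions in Section~\ref{sec:final}.

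\section{Preliminaries}\label{sec:prelim}

\subsection{Hook ratios and Kerov's transform}

A \emph{corner} of a partition $\kappa$ is a removable cell. For a corner $a$ put
\[
w_\kappa(a)=\frac{H(\kappa)}{H(\kappa-a)}=\prod_u\frac{h(u)}{h(u)-1},
\]
where $u$ runs over the other cells in the row and column of $a$. Let $a$ run over the corners and $b$ over the addable cells of $\kappa$. We use the following identities of Kerov \cite{Ker}:
\begin{equation}\label{eq:kerov}
K_\kappa(z):=\frac{\prod_b(z-c(b))}{\prod_a(z-c(a))}
=z\prod_{u\in[\kappa]}\left(1-\frac1{(z-c(u))^2}\right)
=z-\sum_a\frac{w_\kappa(a)}{z-c(a)}.
\end{equation}
The rim is vertical up to the first addable cell, and from each corner to the next addable cell. Hence the first expression gives, for $s>0$,
\begin{equation}\label{eq:rim}
\arg K_\kappa(\ii s)=\int\frac{s\,\xi_\kappa(x)}{x^2+s^2}\,dx,\qquad
\frac{K_\kappa'(\ii s)}{K_\kappa(\ii s)}=\int\frac{\xi_\kappa(x)}{(\ii s-x)^2}\,dx .
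\end{equation}
The last expression gives
\[
W_\kappa(s):=\frac{\operatorname{Im}K_\kappa(\ii s)}{s}=1+\sum_a\frac{w_\kappa(a)}{c(a)^2+s^2}.
\]

For a corner $a$ and an addable cell $b$ of $\kappa$, put
\[
p(a,b)=\frac1{(c(a)-c(b))^2}.
\]
Note that $p(a,b)=1$ exactly when $b$ covers $a$.

\begin{lemma}\label{lem:w}
Let $b$ be addable to $\kappa$. Then $w_{\kappa+b}(a)=(1-p(a,b))\,w_\kappa(a)$ for each corner $a$ of $\kappa$ not covered by $b$, and
\[
w_{\kappa+b}(b)=1+\sum_a w_\kappa(a)\,p(a,b).
\]
In particular, $w_\kappa(a)\ge w_{\hat\kappa}(a)$ if $\kappa\subseteq\hat\kappa$ and $a$ is a corner of both.
\end{lemma}

\begin{proof}
We have $K_{\kappa+b}(z)=K_\kappa(z)\bigl(1-(z-c(b))^{-2}\bigr)$ and $K_\kappa(c(b))=0$. Compare residues at $c(a)$ and at $c(b)$.
\end{proof}

\subsection{Order polytopes}

For a finite poset $I$, let $Z_I$ be a uniform random point of its order polytope, the set of order-preserving maps $I\to[0,1]$. This polytope has volume $\tau(I)=e(I)/|I|!$. For a maximal element $a$ put
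\[
v_I(a)=\frac{\tau(I-a)}{\tau(I)},\qquad\text{so that}\qquad \sum_a v_I(a)=|I| .
\]
The probability that $a$ comes last in a uniform linear extension is $v_I(a)/|I|$. The hook length formula says that $v_{[\kappa]}=w_\kappa$.

The density of $Z_I(a)$ is continuous and nondecreasing, and its value at $1$ is $v_I(a)$. Therefore
\begin{equation}\label{eq:density}
\PP\bigl(Z_I(a)>1-y\bigr)\le v_I(a)\,y,\qquad \lim_{y\downarrow0}\frac1y\,\PP\bigl(Z_I(a)>1-y\bigr)=v_I(a).
\end{equation}
If at least $j\ge2$ elements lie weakly above $x$, then $1-Z_I(x)$ stochastically dominates the $j$th smallest of $|I|$ independent uniform variables. Hence
\begin{equation}\label{eq:beta}
\EE\,\frac1{1-Z_I(x)}\le\frac{|I|}{j-1}.
\end{equation}

We also need a standard monotonicity property.

\begin{lemma}\label{lem:mono}
For $g,h\colon I\to[0,1]$, let $\mathcal O(g,h)$ be the set of order-preserving maps $Z$ with $g\le Z\le h$. If $g\le g'$, $h\le h'$ and both sets have positive volume, then the uniform measure on $\mathcal O(g',h')$ stochastically dominates the uniform measure on $\mathcal O(g,h)$.
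\end{lemma}

\begin{proof}
If $Z\in\mathcal O(g,h)$ and $Z'\in\mathcal O(g',h')$, then $Z\wedge Z'\in\mathcal O(g,h)$ and $Z\vee Z'\in\mathcal O(g',h')$. So the two densities satisfy $f(Z)f'(Z')\le f(Z\wedge Z')f'(Z\vee Z')$. This is Holley's criterion for stochastic domination, see \cite{KR}.
\end{proof}

\subsection{The removal chain}

The \emph{removal chain} of a poset is the continuous time Markov chain on its lower ideals that moves from $I$ to $I-a$ at rate $v_I(a)$. Started from $I$, it removes the elements in the reverse order of a uniform linear extension of $I$. This remains true if all rates out of each state are multiplied by a common positive factor depending on the state.

All our chains have finitely many states, and we write $\LL$ for their generators. For a bounded stopping time $\sigma$ we use Dynkin's formula
\[
\EE\, G(\omega_\sigma)=G(\omega_0)+\EE\int_0^\sigma\LL G(\omega_t)\,dt ,
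\]
and the fact that the expected number of transitions of a given type up to time $\sigma$ is the expected integral of their rate.

\section{Basic Estimates}\label{sec:basic}

In this section and the next two, $[\nu]$ is an $(\alpha,R)$-regular chart of depth $\ell$ in $P$. All constants depend only on $\alpha$, and the value of $C$ may change from line to line. We assume that $\ell/R$ exceeds a sufficiently large constant.

The rims of all $R$-modifications of $\nu$ pass through the same two points of contents $\pm(R+1)$. So the modified cells lie in one rectangle. It has at most $(R+1)^2$ cells, and their coordinates are at most $\ell+R+1$. Let $\bar\nu$ be the union of all $R$-modifications. From now on an \emph{ideal} is a lower ideal $I$ of $P[\bar\nu]$, and its \emph{shape} is the partition $\kappa$ with $[\kappa]=I\cap[\bar\nu]$. The corners of $\kappa$ are exactly the maximal elements of $I$ that lie in $[\bar\nu]$.

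\subsection{The scale of the hook ratios}

Put $\beta=\alpha^2/4$, $\eta_0=\alpha/200$ and
\[
\Gamma(s)=\frac{|K_\nu(\ii s)|}{s}\ \ge\ W_\nu(s)\ \ge\ 1 .
\]
One should think of $1/\Gamma(s)$ as the time that the removal chain needs to change the rim on the scale $s$. We measure such changes as follows.

\begin{definition}
For $s\ge2$, a cell $u$ and a partition $\kappa$, let
\[
d_s(u)=s^{-\beta/2}\bigl(c(u)^2+s^2\bigr)^{\beta/4-1},\qquad D_s(\kappa)=\sum_{u\in[\kappa]\triangle[\nu]}d_s(u).
\]
We call $\kappa$ \emph{$s$-close} if $D_s(\kappa)\le\eta_0$.
\end{definition}

It is immediate that
\begin{equation}\label{eq:D}
\frac1{c(u)^2+s^2}\le d_s(u)\le\frac1{s^2},\qquad D_r(\kappa)\le(s/r)^{\beta/2}D_s(\kappa)\quad\text{for }r\ge s .
\end{equation}
In particular, an $s$-close partition is $r$-close for all $r\ge s$.

\begin{lemma}\label{lem:gamma}
For $R\le s\le r\le\ell$ we have $\Gamma(r)\le(s/r)^\beta\,\Gamma(s)$, and hence $\Gamma(s)\ge(\ell/s)^\beta$. If $r\ge2$ and $\kappa$ is $r$-close, then
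\[
\frac\alpha8\,\Gamma(r)\le W_\kappa(r)\le\frac{|K_\kappa(\ii r)|}r\le2\,\Gamma(r).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rim},
\[
\frac{d\log\Gamma(s)}{d\log s}=-1-\int\frac{2s^2x\,\xi_\nu(x)}{(x^2+s^2)^2}\,dx .
\]
The integral over $x<0$ is at least $-1$. By (i), the integral over $[0,s]$ is at least $\int_0^{\alpha s}x/(2s^2)\,dx=\beta$. So the derivative is at most $-\beta$, which proves the first claim.

The kernel $r/(x^2+r^2)$ has integral $\pi$ and is at least $1/(2r)$ on $[-r,r]$. Thus \eqref{eq:rim} and (i) give $\arg K_\nu(\ii r)\in[\alpha,\pi-\alpha]$. By the product over cells in \eqref{eq:kerov} and by \eqref{eq:D},
\[
\left|\log\frac{K_\kappa(\ii r)}{K_\nu(\ii r)}\right|\le2D_r(\kappa)\le\frac\alpha2 .
\]
So $|K_\kappa(\ii r)|$ is within a factor $2$ of $|K_\nu(\ii r)|$, and the sine of $\arg K_\kappa(\ii r)$ is at least $\alpha/4$.
\end{proof}

\subsection{Comparison of removal rates and hook ratios}

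The next lemma is the only place where condition (ii) is used.

\begin{lemma}\label{lem:compare}
There is a constant $A$ such that every ideal $I$, with shape $\kappa$, has the following properties.
\begin{itemize}
\item[\textup{(a)}] $v_I(a)\ge w_\kappa(a)$ for every corner $a$ of $\kappa$.
\item[\textup{(b)}] The sum of $v_I(a)$ over the corners of $\kappa$ is at most $2\ell^2/\alpha$.
\item[\textup{(c)}] If $\kappa$ is $\ell$-close, then its first row and first column have length at least $\ell$, and $v_I(a)\le A\,w_\kappa(a)$ for every corner with $|c(a)|\le\alpha\ell/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Conditioning $Z_I$ on its values outside $[\kappa]$ imposes only lower bounds on its values in $[\kappa]$. So $Z_I(a)$ dominates $Z_{[\kappa]}(a)$ by Lemma~\ref{lem:mono}, and \eqref{eq:density} gives (a).

Let $J$ be the lower ideal generated by $[\kappa]$. Then $|J|\le\ell^2/\alpha+(R+1)^2\le2\ell^2/\alpha$. Conditioning $Z_I$ on its values outside $J$ imposes only upper bounds, so $v_I(a)\le v_J(a)$. Summing over $a$ gives (b).

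For (c), put $m=\ell+\lfloor\alpha\ell/4\rfloor$. By (i) with $r=\ell/2$, the diagram $[\nu]$ contains all cells $(i,j)$ with $i\le\ell/2$ and $m\le j\le\ell+\alpha\ell/2$. There are at least $\alpha\ell^2/10$ such cells, and their contents lie in $[0,2\ell]$. By \eqref{eq:D}, at most $5\eta_0\ell^2=\alpha\ell^2/40$ of them are missing from $[\kappa]$. Hence $(1,m)\in[\kappa]$, and at least $\alpha\ell^2/20+1$ elements of $J$ lie weakly above it. The same holds for $(m,1)$. By \eqref{eq:beta}, the random variable
\[
\theta=1-\max\bigl(Z_J(1,m),Z_J(m,1)\bigr)
\]
satisfies $\EE[1/\theta]\le C$.

Let $\kappa^\square$ be the part of $\kappa$ in the $m\times m$ square, and let $\kappa^\circ$ be $\kappa^\square$ without its first row and column. The cells of $\kappa$ outside the square belong to $[\nu]$, so their contents are at least $\alpha\ell/4$ in absolute value. Thus a corner $a$ with $|c(a)|\le\alpha\ell/8$ is a corner of $\kappa^\circ$.

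Now condition $Z_J$ on its values outside $[\kappa^\circ]$. By the definition of a chart, an element outside $[\kappa^\circ]$ that lies below a cell of $[\kappa^\circ]$ lies weakly below $(1,m)$ or $(m,1)$. So all the resulting lower bounds are at most $1-\theta$. By Lemma~\ref{lem:mono}, the conditional law of $Z_J(a)$ is dominated by that of $1-\theta+\theta Z_{[\kappa^\circ]}(a)$. Then \eqref{eq:density} gives
\[
v_I(a)\le v_J(a)\le\EE[1/\theta]\;w_{\kappa^\circ}(a).
\]
Finally, the product for $w_{\kappa^\circ}(a)$ is part of the product for $w_{\kappa^\square}(a)$, so Lemma~\ref{lem:w} gives
\[
w_{\kappa^\circ}(a)\le w_{\kappa^\square}(a)\le\left(1-\frac{64}{\alpha^2\ell^2}\right)^{-|\kappa|}w_\kappa(a)\le C\,w_\kappa(a).\qedhere
\]
\end{proof}

\begin{remark}
The inequalities $w_\kappa\le v_I\le v_J$ belong to the family of correlation inequalities for linear extensions, see \cite{Fis,CP}.
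\end{remark}

\begin{corollary}\label{cor:rates}
Let $\max(R,2)\le s\le\ell$, and let $I$ be an ideal whose shape $\kappa$ is $s$-close. Then for all $r\ge s$, with sums over the corners of $\kappa$,
\[
\sum_a\frac{v_I(a)}{c(a)^2+r^2}\le C\,(s/r)^\beta\,\Gamma(s)
\qquad\text{and}\qquad
\sum_a v_I(a)\,d_s(a)\le C\,\Gamma(s).
\]
\end{corollary}

\begin{proof}
Suppose $r\le\ell$. By Lemma~\ref{lem:compare}, the corners with $|c(a)|\le\alpha\ell/8$ contribute at most $AW_\kappa(r)\le2A\Gamma(r)$ to the first sum, and the others at most $C\le C\Gamma(r)$. If $r>\ell$, the sum is at most $C(\ell/r)^2\le C(\ell/r)^\beta\Gamma(\ell)$. In both cases Lemma~\ref{lem:gamma} gives the first bound.

If $4^js^2\le c(a)^2+s^2<4^{j+1}s^2$, then $d_s(a)\le C2^{j\beta/2}/(c(a)^2+4^js^2)$. So the first bound with $r=2^js$ shows that the second sum is at most $C\Gamma(s)\sum_{j\ge0}2^{-j\beta/2}$.
\end{proof}

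\section{Marked Cells and the Local Hook Length Formula}\label{sec:marks}

For an ideal $I$ with shape $\kappa$ put
\[
F(I)=\tau(I)\,H(\kappa).
\]
This is the analogue of $\Omega_{\lm}=\tau([\lm])H(\lambda)$. Our aim is to show that adding a cell to $I$ multiplies $F$ by nearly the same factor at all nearby positions.

\subsection{The marked chain}

\begin{definition}
A \emph{mark} for $I$ is a cell $b\in[\bar\nu]\setminus I$ such that $I+b$ is an ideal. It is \emph{interior} if it is not in the first row or column. We put
\[
\varphi(I,b)=\frac{F(I+b)}{F(I)}=\frac{w_{\kappa+b}(b)}{v_{I+b}(b)} .
\]
\end{definition}

By Lemma~\ref{lem:compare}(a) we have $0<\varphi\le1$.

In the \emph{marked chain}, the ideal $I$ follows the removal chain. When $a$ is removed, the mark $b$ jumps to $a$ with probability $p(a,b)$, and otherwise it stays. Here we set $p(a,b)=0$ if $a\notin[\bar\nu]$. An interior mark that covers $a$ always jumps, so it is still a mark after the step. We will only run this chain while the mark is interior.

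\begin{proposition}\label{prop:harmonic}
Let $g$ be a function on $\mathbb Z$, and write $\varphi g$ for the function $(I,b)\mapsto\varphi(I,b)\,g(c(b))$. If $b$ is interior, then
\[
\LL(\varphi g)(I,b)=\bigl(\varphi(I,b)-1\bigr)g(c(b))+\sum_a w_\kappa(a)\,\frac{g(c(a))-g(c(b))}{(c(a)-c(b))^2},
\]
where $a$ runs over the corners of $\kappa$. In particular, $\LL\varphi=\varphi-1$.
\end{proposition}

\begin{proof}
Sorting the linear extensions of $I+b$ by their last element gives
\[
(|I|+1)\,\tau(I+b)=\tau(I)+\sum_a\tau(I+b-a),
\]
where $a$ runs over the maximal elements of $I$ not covered by $b$. Multiply by $H(\kappa+b)/F(I)$. The term $\tau(I)$ becomes $w_{\kappa+b}(b)$. The term of $a$ becomes $v_I(a)\varphi(I-a,b)$ if $a\notin[\kappa]$, and the same quantity times $w_{\kappa+b}(a)/w_\kappa(a)$ if $a\in[\kappa]$. By Lemma~\ref{lem:w},
\begin{equation}\label{eq:stay}
\sum_a v_I(a)\bigl(1-p(a,b)\bigr)\varphi(I-a,b)=(|I|+1)\,\varphi(I,b)-1-\sum_{a\in[\kappa]}w_\kappa(a)\,p(a,b).
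\end{equation}
The transitions in which the mark stays contribute $g(c(b))$ times \eqref{eq:stay} to $\LL(\varphi g)$. Since $v_I(a)\varphi(I-a,a)=w_\kappa(a)$, those in which it jumps contribute $\sum_a w_\kappa(a)p(a,b)g(c(a))$. The total rate is $|I|$, so it remains to subtract $|I|\,\varphi(I,b)g(c(b))$.
\end{proof}

The unknown rates $v_I$ have disappeared from the sum in the proposition. This lets us control how far the mark moves.

\begin{corollary}\label{cor:confine}
Let $g_s(x)=x^2/(x^2+s^2)$. If $b$ is interior, then $\LL(\varphi g_s)(I,b)\le|K_\kappa(\ii s)|/s$.
\end{corollary}

\begin{proof}
Put $z=\ii s$ and $x=c(b)$. We have $g_s(y)=1-\operatorname{Re}\frac z{z-y}$ and
\[
\frac1{(y-x)^2}\left(\frac1{z-y}-\frac1{z-x}\right)=\frac1{(z-x)^2}\left(\frac1{z-y}-\frac1{x-y}\right).
\]
Sum this over $y=c(a)$ with weights $w_\kappa(a)$. By \eqref{eq:kerov} and $K_\kappa(x)=0$, the result is $(z-x-K_\kappa(z))/(z-x)^2$. Since $\varphi\le1$, Proposition~\ref{prop:harmonic} gives
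\[
\LL(\varphi g_s)(I,b)\le-\operatorname{Re}\frac z{z-x}+\operatorname{Re}\frac{zK_\kappa(z)}{(z-x)^2}\le\frac{|K_\kappa(z)|}s.\qedhere
\]
\end{proof}

\subsection{Coupling two marks}

We now run one removal chain with two marks $b,b'$. At each removal we draw one uniform variable $U\in[0,1]$, and each mark jumps if $U$ is at most its own jump probability. Each of $(I,b)$ and $(I,b')$ is then a marked chain, and once the marks meet they stay together.

Fix a constant $\eta$ with $0<\eta\le\eta_0/3$ and $16A\eta^2\le1$, and put $s_0=\max(R,1/\eta)$.

\begin{definition}
A triple $(I,b,b')$ is \emph{$s$-small} if $D_s(\kappa)\le\eta$ and $|c(b)|,|c(b')|\le\eta s$.
\end{definition}

The next lemma says that on each scale the marks meet with probability bounded below.

\begin{lemma}\label{lem:round}
There are constants $p_0>0$ and $0<\rho\le\alpha/16$ with the following property. Let $s_0\le s\le\rho\ell$, and start from an $s$-small triple. Then there is a stopping time $\sigma\le(s/\ell)^\beta$, before which both marks are interior, such that
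\begin{itemize}
\item[\textup{(a)}] $D_s(\kappa_\sigma)\le3\eta$;
\item[\textup{(b)}] $\PP\bigl(\max(|c(b_\sigma)|,|c(b'_\sigma)|)>r\bigr)\le C(s/r)^\beta$ for all $r\ge2s$;
\item[\textup{(c)}] $\PP(b_\sigma=b'_\sigma)\ge p_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\rho\le\alpha/16$ with $\rho^{-\beta}\ge16/\alpha$. Let $\varepsilon\le1$ be a constant to be fixed below, and put $t^*=\varepsilon/\Gamma(s)$. Then $t^*\le(s/\ell)^\beta$ by Lemma~\ref{lem:gamma}. Let $\sigma$ be the minimum of $t^*$, the first time that $D_s(\kappa)>2\eta$, and the first time that a mark has content outside $[-s,s]$. Before $\sigma$ the shape is $s$-close, so the marks are interior by Lemma~\ref{lem:compare}(c). One step changes $D_s$ by at most $s^{-2}\le\eta$, which gives (a).

If $|c(b)|\le s$ and $|c(a)|>r\ge2s$, then $p(a,b)\le8/(c(a)^2+r^2)$. By Corollary~\ref{cor:rates}, the probability in (b) is therefore at most $C\varepsilon(s/r)^\beta$. This proves (b).

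Next we bound $\PP(\sigma<t^*)$. There are three ways to stop early.
\begin{itemize}
\item The quantity $D_s$ exceeds $2\eta$. By Corollary~\ref{cor:rates} its expected total increase up to time $\sigma$ is at most $C\varepsilon$, so this has probability at most $C\varepsilon/\eta$.
\item A mark jumps to a cell with $|c(a)|>\alpha\ell/8$. As above, this has probability at most $C\varepsilon$.
\item A mark jumps to a cell with $s<|c(a)|\le\alpha\ell/8$. After such a jump, $\varphi(I-a,a)=w_\kappa(a)/v_I(a)\ge1/A$ and $g_s(c(a))\ge1/2$. On the other hand, Corollary~\ref{cor:confine}, Lemma~\ref{lem:gamma} and Dynkin's formula show that the expectation of $\varphi g_s$ at time $\sigma$ is at most $\eta^2+2\varepsilon$. For the two marks together, the probability is thus at most $4A(\eta^2+2\varepsilon)\le1/4+8A\varepsilon$.
\end{itemize}
We fix $\varepsilon$ so small that $\PP(\sigma<t^*)\le1/2$.

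Let $\zeta$ be the first time at which both marks jump together. Before $\sigma$, the rate of such jumps is
\[
\sum_a v_I(a)\min\bigl(p(a,b),p(a,b')\bigr)\ \ge\ \sum_a\frac{w_\kappa(a)}{2(c(a)^2+s^2)}=\frac{W_\kappa(s)-1}2\ \ge\ \frac\alpha{32}\,\Gamma(s).
\]
Here we used Lemma~\ref{lem:compare}(a), Lemma~\ref{lem:gamma} and $\Gamma(s)\ge16/\alpha$. Hence
\[
\PP(\zeta\le\sigma)\ge\frac\alpha{32}\,\Gamma(s)\,\EE\min(\zeta,\sigma)\ge\frac{\alpha\varepsilon}{32}\left(\frac12-\PP(\zeta\le\sigma)\right),
\]
and (c) follows with $p_0=\alpha\varepsilon/128$.
\end{proof}

We now iterate over scales, following the scheme of Bass and Levin \cite{BL} for harmonic functions of jump processes.

\begin{proposition}\label{prop:holder}
There are constants $B$ and $0<\gamma\le\beta/4$ such that, for every $s\ge s_0$ and every $s$-small triple,
\[
|\varphi(I,b)-\varphi(I,b')|\le B\,(s/\ell)^\gamma .
\]
\end{proposition}

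\begin{proof}
Let $\omega(s)\le1$ be the supremum of the left side over $s$-small triples. Let $N$ be a constant with $N^{\beta/2}\ge3$ and $\eta N\ge2$.

Suppose that $s\le\rho\ell$, and run the chain until the time $\sigma$ of Lemma~\ref{lem:round}. Since $|\LL\varphi|\le1$, Dynkin's formula gives
\[
|\varphi(I,b)-\varphi(I,b')|\le2(s/\ell)^\beta+\EE\,|\varphi(I_\sigma,b_\sigma)-\varphi(I_\sigma,b'_\sigma)| .
\]
By part (a) of the lemma and \eqref{eq:D}, for each $j\ge1$ the final triple is $N^js$-small unless a mark has content outside $[-\eta N^js,\eta N^js]$. Parts (b) and (c) now give
\begin{equation}\label{eq:recursion}
\omega(s)\le2(s/\ell)^\beta+(1-p_0)\,\omega(Ns)+C\sum_{j\ge1}N^{-j\beta}\,\omega(N^{j+1}s),
\end{equation}
where $C$ does not depend on $N$.

Fix $N$ so large that $C\sum_{j\ge1}N^{-j\beta/2}\le p_0/4$. Then fix $\gamma\le\beta/4$ so small that $(1-p_0)N^\gamma\le1-3p_0/4$, and put $B=\max(\rho^{-\gamma},4/p_0)$. The claim is trivial for $s>\rho\ell$. If it holds at all scales $N^js$ with $j\ge1$, then \eqref{eq:recursion} and $(j+1)\gamma\le j\beta/2$ give
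\[
\omega(s)\le\bigl(2+(1-p_0/2)B\bigr)(s/\ell)^\gamma\le B\,(s/\ell)^\gamma .
\]
The result follows by downward induction.
\end{proof}

\begin{corollary}\label{cor:corners}
Let $s_0\le s\le\rho\ell$, and let $I$ be an ideal with $D_s(\kappa)\le\eta/2$. If $a,a'$ are corners of $\kappa$ with $|c(a)|,|c(a')|\le\eta s$, then
\[
\left|\log\frac{F(I-a)}{F(I-a')}\right|=\left|\log\frac{v_I(a)}{w_\kappa(a)}-\log\frac{v_I(a')}{w_\kappa(a')}\right|\le C\,(s/\ell)^\gamma .
\]
\end{corollary}

\begin{proof}
Assume $a\ne a'$ and put $J=I-a-a'$. Since $2/s^2\le\eta/2$, the triple $(J,a,a')$ is $s$-small. The ratio $F(I-a)/F(I-a')$ equals $\varphi(J,a')/\varphi(J,a)$, and both values of $\varphi$ are at least $1/A$ by Lemma~\ref{lem:compare}(c). Now apply Proposition~\ref{prop:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two posets have the same size, so the quantity to be bounded is $|\log F(P[\tilde\kappa])-\log F(P[\kappa])|$. Let $a$ be a maximal cell of $[\kappa]\setminus[\tilde\kappa]$ and $a'$ a minimal cell of $[\tilde\kappa]\setminus[\kappa]$. Then $\kappa+a'$ is an $R$-modification of $\nu$, and both $a$ and $a'$ are corners of it. For $s=2R/\eta$ we have $D_s(\kappa+a')\le(R+1)^2/s^2\le\eta/2$. By Corollary~\ref{cor:corners}, passing from $\kappa$ to $\kappa+a'-a$ changes $\log F$ by at most $C(R/\ell)^\gamma$. After $k$ such steps we reach $\tilde\kappa$.
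\end{proof}

\section{Universality of the Local Order}\label{sec:universal}

Corollary~\ref{cor:corners} says that near the point $(\ell,\ell)$ the removal rates are almost proportional to hook ratios. To prove Theorem~\ref{thm:universal}, we show that removals far from this point have little influence. Throughout, $\gamma$ is the exponent of Proposition~\ref{prop:holder}.

If $R\le r\le\alpha\ell$, then by (i) the rim leaves the quadrant of $\sub r$ within $r/\alpha$ steps on either side. Therefore
\begin{equation}\label{eq:subchart}
\sub r\text{ fits in a square of side }2r/\alpha .
\end{equation}

Put $S=\ell^{1/2}$ and $s=\ell^{\gamma/10}$. The \emph{reference chain} $\kappa^*_t$ starts at $\nu$, removes each corner $a$ with $|c(a)|\le S$ at rate $w_{\kappa^*}(a)$, and removes no other cells. It depends on $\nu$ but not on $P$.

\begin{proposition}\label{prop:reference}
The removal chain of $P$ and the reference chain can be coupled so that, with probability at least $1-CR^3s^{-\beta/2}$, they remove the cells of $\Theta=\sub R$ in the same order.
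\end{proposition}

\begin{proof}
We may assume that $R^3s^{-\beta/2}$ is less than a sufficiently small constant. Then $s/R$ is large, and by \eqref{eq:subchart} the cells of $\Theta$ have contents in $[-s,s]$. Call a corner \emph{near} if $|c(a)|\le S$.

\smallskip
\emph{The coupling.} Multiply the rates out of each ideal $I$ by the largest value of $w_\kappa(a)/v_I(a)$ over near corners, or by $1$ if there is none. Call the new rates $\tilde v_I$. This does not affect the order of removal. We have $\tilde v_I\le v_I$ everywhere and $\tilde v_I\ge w_\kappa$ at near corners. If $D_s(\kappa)\le\eta/2$, then Corollary~\ref{cor:corners} at the scale $S/\eta$ gives
\begin{equation}\label{eq:near}
\tilde v_I(a)\le\bigl(1+C(S/\ell)^\gamma\bigr)\,w_\kappa(a)\quad\text{at near corners.}
\end{equation}

Suppose that $\kappa\subseteq\kappa^*$. A near corner $a$ of $\kappa^*$ that lies in $\kappa$ is a corner of $\kappa$, and $\tilde v_I(a)\ge w_\kappa(a)\ge w_{\kappa^*}(a)$ by Lemma~\ref{lem:w}. We remove it from both chains at rate $w_{\kappa^*}(a)$, and from $I$ alone at the remaining rate. All other removals occur separately. This coupling preserves the inclusion $\kappa\subseteq\kappa^*$.

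\smallskip
\emph{The discrepancy.} Put
\[
\Delta=\sum_{u\in[\kappa^*]\setminus[\kappa]}\frac1{c(u)^2+s^2},\qquad t^*=\frac{s^{-\beta/2}}{\Gamma(s)} .
\]
Let $\sigma$ be the minimum of $t^*$, the first time that $D_s(\kappa)>\eta/2$, and the first time that $\Delta\ge1/(2s^2)$. Before $\sigma$ both shapes are $s$-close, and
\[
\LL\Delta=\sum_{a\in[\kappa]}\frac{\tilde v_I(a)}{c(a)^2+s^2}-\sum_{a\text{ near}}\frac{w_{\kappa^*}(a)}{c(a)^2+s^2}.
\]
For $|c(a)|>S$ we have $1/(c(a)^2+s^2)\le2/(c(a)^2+S^2)$. So by Corollary~\ref{cor:rates} and Lemma~\ref{lem:gamma}, deleting these corners from the first sum and adding them to the second costs at most $C(s/S)^\beta\Gamma(s)$. With \eqref{eq:near} we obtain
\[
\LL\Delta\le W_\kappa(s)-W_{\kappa^*}(s)+C\,\Gamma(s)\bigl((S/\ell)^\gamma+(s/S)^\beta\bigr).
\]
By \eqref{eq:kerov}, $|\log(K_\kappa(\ii s)/K_{\kappa^*}(\ii s))|\le2\Delta$, and hence $|W_\kappa(s)-W_{\kappa^*}(s)|\le C\Gamma(s)\Delta$. Also $(S/\ell)^\gamma=s^{-5}$, and $(s/S)^\beta\le s^{-5}$ because $\beta\ge4\gamma$. Thus
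\[
\LL\Delta\le C\,\Gamma(s)\,(\Delta+s^{-5}).
\]
Since $t^*\Gamma(s)\le1$, Dynkin's formula and Gronwall's inequality give $\EE\Delta_\sigma\le Cs^{-5}$. So $\Delta_\sigma\ge1/(2s^2)$ has probability at most $Cs^{-3}$. By Corollary~\ref{cor:rates}, $D_s(\kappa_\sigma)>\eta/2$ has probability at most $Cs^{-\beta/2}$.

A single cell of $\Theta$ in $[\kappa^*]\setminus[\kappa]$ would make $\Delta\ge1/(2s^2)$. Hence, outside these two events, the chains remove cells of $\Theta$ simultaneously up to time $t^*$.

\smallskip
\emph{The time to remove $\Theta$.} As long as $[\kappa^*]$ meets $\Theta$, it has a corner $a$ in $\Theta$. This is also a corner of the partition $\hat\kappa$ with diagram $[\kappa^*]\cup([\nu]\setminus\Theta)$. Put $r=2R/(\alpha\eta_0)\le s$. By \eqref{eq:subchart}, we have $|c(a)|\le r$ and $\hat\kappa-a$ is $r$-close. Lemmas~\ref{lem:w} and~\ref{lem:gamma} give
\[
w_{\kappa^*}(a)\ge w_{\hat\kappa}(a)=1+\sum_{a'}w_{\hat\kappa-a}(a')\,p(a',a)\ge\frac12W_{\hat\kappa-a}(r)\ge\frac\alpha{16}\,(s/r)^\beta\,\Gamma(s).
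\]
So the reference chain removes all of $\Theta$ in expected time at most $CR^2(R/s)^\beta/\Gamma(s)$. By Markov's inequality, it fails to do so by time $t^*$ with probability at most $CR^3s^{-\beta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The chart $[\nu]$ is also $(\alpha,R)$-regular in the poset $[\nu]$ itself. Applying Proposition~\ref{prop:reference} to $P$ and to $[\nu]$ proves the case $r=\ell$, with exponent $\beta\gamma/20$.

For general $r$, put $r_j=\min(2^jr,\ell)$. We have $|\sub{r_j}|\le4r_j^2/\alpha^3$, by \eqref{eq:subchart} if $r_j\le\alpha\ell$ and by (ii) otherwise. The rims of $\sub{r_j}$ and $\nu$ agree at contents in $[-r_j,r_j]$. So $\sub{r_j}$ is an $(\alpha^3/16,R)$-regular chart of depth $r_j$ in $\sub{r_{j+1}}$. Apply the case already proved to each of these pairs with $r_j<\ell$, and sum the resulting geometric series.
\end{proof}

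\begin{corollary}\label{cor:limit}
Consider a bi-infinite lattice path with north and east steps and a base point, which satisfies \textup{(i)} for all $r\ge R$. There is a random linear order on the cells to the northwest of the path with the following property. Let $P_n$ be posets with $(\alpha,R)$-regular charts whose depths $\ell_n$ tend to infinity and whose rims, seen from $(\ell_n,\ell_n)$, converge step by step to the path. Then uniform linear extensions of $P_n$ converge in law to this order on every finite set of cells.
\end{corollary}

\begin{proof}
The path defines Young diagrams $\sub r$ for all $r$, and any finite set of cells lies in $\sub{R'}$ for some $R'\ge R$. By Theorem~\ref{thm:universal} with a smaller $\alpha$, the orders on $\sub{R'}$ induced by tableaux of shape $\sub r$ form a Cauchy sequence in total variation. Their limits are consistent in $R'$, so they define a random linear order. For fixed $r$, the subchart of depth $r$ of $P_n$ equals $\sub r$ for large $n$. Apply Theorem~\ref{thm:universal} to $P_n$, and let first $n$ and then $r$ tend to infinity.
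\end{proof}

\section{Applications to Skew Shapes}\label{sec:skew}

\subsection{General shapes}

\begin{proof}[Proof of Corollary~\ref{cor:oo}]
Since $|\lambda|\le L^2\le\ell^2/\alpha$, the chart is regular in both $[\lm]$ and $[\lambda]$. Apply Theorem~\ref{thm:main} to the two posets and subtract. The result follows from \eqref{eq:oof}, which says that $\Omega_{\lm}=\frac{|\lambda|!}{|\lm|!}\cdot f^{\lm}/f^\lambda$.
\end{proof}

\begin{proposition}\label{prop:most}
Let $[\lambda]$ lie in an $L\times L$ square. For all but at most $16\alpha L$ corners $a$ of $\lambda$, the averages of $\xi_\lambda$ over $[c(a)-r,c(a)]$ and $[c(a),c(a)+r]$ lie in $[\alpha,1-\alpha]$ for every $r\in[1/\alpha,L]$.
\end{proposition}

\begin{proof}
For each exceptional corner choose a closed interval, of some length $r$, on which steps of one direction have total length less than $\alpha r$. Every corner is preceded by its own horizontal step and followed by its own vertical step. So the interval contains the contents of at most $\alpha r+1\le2\alpha r$ corners. The chosen intervals lie in $[-2L,2L]$, and some subfamily with the same union covers no point more than twice. The total length of this subfamily is at most $8L$.
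\end{proof}

\subsection{Periodic boundaries}

We use the hook length formula in the form
\begin{equation}\label{eq:vandermonde}
\frac1{H(\nu)}=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!},\qquad l_i=\nu_i+d-i,
\end{equation}
where $d$ is the number of rows of $\nu$. Up to a common shift, the $l_i$ are the positions of the vertical steps of the rim.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We may assume that $L$ is large. Replace the copies one at a time, by increasing content. For the $t$th replacement, use the chart of depth $\ell=\lfloor\varepsilon L/2\rfloor$ at the start of the $t$th copy. It avoids $[\mu]$. For $\ell$ steps on either side the rim consists of copies of $X$ and $Y$, so the chart is $(\alpha,q)$-regular for some $\alpha$ depending only on $q$ and $\varepsilon$. The replacement is a $q$-modification, and it preserves the size because $X$ and $Y$ have the same sum. By Theorem~\ref{thm:main}, it changes $\log f^{\lm}$ by $\Lambda_t+O(L^{-\gamma})$, where $\Lambda_t$ is the change in the logarithm of \eqref{eq:vandermonde} for the chart.

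Number the steps so that the current copy occupies $1,\dots,q$. For an integer $z$ outside this range put
\[
U(z)=\sum_{i=1}^m\log\frac{|z-y_i|}{|z-x_i|}.
\]
Since $\sum x_i=\sum y_i$, we have $U(z)=O((1+|z|)^{-2})$. For the same reason, and because $d\ge\ell$, the factorials contribute $O(1/\ell)$ to $\Lambda_t$. There are $t-1$ copies of $Y$ on one side of the current copy, and copies of $X$ on the other. Hence
\[
\Lambda_t=\sum_{i<j}\log\frac{y_j-y_i}{x_j-x_i}+\sum_{n\ge1}\sum_{j=1}^m\bigl(U(y_j-nq)+U(x_j+nq)\bigr)+O\left(\frac1t+\frac1\ell\right).
\]
In the inner sum the terms $\log|nq+x_i-y_j|$ cancel, which leaves
\[
\sum_{i<j}\log\frac{1-(y_j-y_i)^2/(nq)^2}{1-(x_j-x_i)^2/(nq)^2}.
\]
Euler's product for the sine now gives $\Lambda_t=\log(V(Y)/V(X))+O(1/t+1/\ell)$. Summing over $t\le M\le2L$ completes the proof.
\end{proof}

\begin{example}
Take $q=6$, $X=\{1,3,5\}$ and $Y=\{2,3,4\}$. Then $X$ is a zigzag, $Y$ gives stairs of height and width $3$, and $V(Y)/V(X)=1/3$. So coarsening $M$ periods in the middle part of the outer boundary of $\delta_{2k}/\delta_k$ multiplies the number of standard tableaux by $3^{-M}\exp(O(k^{1-\gamma}))$.
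\end{example}

\begin{example}\label{ex:zigzag}
Fix $\varepsilon\in(0,1)$ and an odd integer $j\ge3$. Let $a$ be a corner of the thick zigzag $\lm=\delta_{n+2k}/\delta_n$ at least $\varepsilon k$ rows from both ends, and let $b$ be the addable cell of content $c(a)+j$. The chart of depth $\ell=\lfloor\varepsilon k\rfloor$ at the outer vertex of $a$ is $\delta_{2\ell}$. It generates a lower ideal of size $O(k^2)$, so it is regular for every $n$.

In \eqref{eq:vandermonde}, two members of an arithmetic progression with difference $2$ move by one unit in opposite directions. As $\ell\to\infty$, each of them contributes Wallis's product $\prod_{i\ge1}(1-1/(4i^2))=2/\pi$, and their interaction contributes $1-1/j^2$. By Theorem~\ref{thm:main}, uniformly in $n$,
\[
\lim_{k\to\infty}\frac{f^{(\lambda-a+b)/\mu}}{f^{\lm}}=\frac4{\pi^2}\left(1-\frac1{j^2}\right).
\]
The same limit holds in any sequence of posets with $(\alpha,R)$-regular staircase charts of growing depth.
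\end{example}

\section{Final remarks}\label{sec:final}

\subsection{On the hypotheses}

Some bound like (ii) is necessary. If we attach a chain below the cell $(1,j)$ of a Young diagram and let its length tend to infinity, then the largest entry lies in a column $j'\ge j$ with probability tending to $1$, whatever the hook lengths are. It would be interesting to know how far the exponent $2$ in (ii) can be raised. We have made no attempt to optimize $\gamma$.

All the results apply to inner boundaries as well, by passing to the dual poset.

\subsection{Related couplings}

The number $p(a,b)$ is the square of a diagonal entry in Young's orthogonal form for the symmetric group. The mark plays the role of a second class particle: it is the difference between two coupled copies of a particle system. The idea of deriving universality from H\"older regularity for an operator with an inverse square kernel is due to Erd\H{o}s and Yau \cite{EY} in the setting of random matrices, and it builds on \cite{CCV}. The feature particular to tableaux is Proposition~\ref{prop:harmonic}, in which the kernel is made of hook ratios regardless of the poset.

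\subsection{Lower order terms for $f^{\lm}$}

The lower order terms of $\log f^{\lm}$ are a main concern of \cite{MPP}. Theorem~\ref{thm:periodic} determines how the part of order $\sqrt n$ varies with a periodic boundary pattern. It does not determine that part for a single shape. Our estimates are not precise enough for this, since the error would have to be $o(1/\sqrt n)$ per cell.

\subsection{Jack weights}

The sum in \eqref{eq:oof} and the identities \eqref{eq:kerov} both have analogues for Jack polynomials (see \cite{Ker} for the latter). It would be interesting to extend Corollary~\ref{cor:oo} to that setting. Our proof of Lemma~\ref{lem:compare} uses order polytopes and does not carry over.

\end{document}
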